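\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{A Hall-Paige theorem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hall-Paige theorem says that a finite group acts regularly, by automorphisms, on some Latin square exactly when its Sylow $2$-subgroups are trivial or non-cyclic. For Latin hypercubes of odd dimension there is no obstruction, whereas a 2021 conjecture of Bailey and Cameron predicts that the Sylow obstruction survives in every even dimension.
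\par We show that it does not, and we determine what replaces it. In each even dimension $m\geq 4$, a group of order $n>8$ acts regularly on a Latin hypercube if and only if $n\not\equiv 2\pmod 4$. The same criterion holds for all smaller groups except $\Z_4$, for which we show that it fails, and possibly $\Z_8$. We give three applications.
\begin{enumerate}
\item We find the exact chromatic number of the diagonal graph of every group of order greater than $8$, in every dimension $m\geq 3$. For these groups, this solves a problem of Bailey and Cameron.
\item We characterise the finite groups which have a difference scheme of strength $m\geq 3$ with $m+1$ columns and any given index $\lambda\geq 2$.
\item We characterise the semiregular permutation groups of degree greater than $8$ which consist of automorphisms of a Latin hypercube of a given dimension $m\geq 3$.
\end{enumerate}
\end{abstract}

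\section{Introduction}
Our subject is the existence of Latin hypercubes with a prescribed regular group of symmetries. A map $f\colon X_1\times\dots\times X_m\to Y$ is \textbf{Latin} if fixing all of its variables but one always leaves a bijection. A \textbf{Latin hypercube} of dimension $m$ on a set $X$ is a Latin map $X^m\to X$. Given a finite group $G$, an \textbf{$m$-dimensional complete mapping} of $G$ is a Latin hypercube $f\colon G^m\to G$ satisfying
\[
f(gx_1,\dots,gx_m)=g\,f(x_1,\dots,x_m)\qquad\text{for all }g,x_1,\dots,x_m\in G.
\]
The name comes from the case $m=2$. There, $f$ is determined by the function $\phi(x)=f(1,x^{-1})$, and $f$ is Latin precisely when both $\phi$ and $x\mapsto x\phi(x)=f(x,1)$ permute $G$. In other words, $\phi$ has to be a complete mapping in the classical sense.

Some groups have no complete mapping. If $\phi$ is a complete mapping of $\Z_n$, then summing $x+\phi(x)$ over all $x$ shows that the elements of $\Z_n$ add up to zero, so $n$ is odd. In 1955, Hall and Paige \cite{HP} showed more generally that a non-trivial cyclic Sylow $2$-subgroup rules out a complete mapping, and they conjectured that nothing else does. Their conjecture became a theorem through work of Wilcox \cite{Wilcox}, Evans \cite{Evans} and Bray \cite{Bray}.

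Higher dimensions arise from the diagonal groups of the O'Nan--Scott theorem \cite{Bray,BCPS}. The map $(x,y,z)\mapsto xy^{-1}z$ is a $3$-dimensional complete mapping of any group, and substituting it for a variable raises the dimension of a complete mapping by two. So all groups have complete mappings of every odd dimension, and groups with trivial or non-cyclic Sylow $2$-subgroups have them in all dimensions. What is left is the case where $m\geq 4$ is even and the Sylow $2$-subgroups are non-trivial and cyclic. A conjecture of Bailey and Cameron \cite{BC}, stated below, implies that no complete mappings exist in this case. Our main theorem shows that the true condition is different, and that apart from small groups it depends only on the order of $G$.

\begin{theorem}[Main result]\label{thm:main}
Let $G\not\cong\Z_8$ be a group of order $n$, and let $m\geq 4$ be even. Then $G$ has an $m$-dimensional complete mapping if and only if $n\not\equiv 2\pmod 4$ and $G\not\cong\Z_4$.
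\end{theorem}

For example, $\Z_{12}$ and $\Z_{16}$ have complete mappings in every dimension other than two. We have not been able to decide the case of $\Z_8$, and we return to it in Section~\ref{sec:concluding}. From now on, all groups are finite and $n$ denotes the order of $G$.

\subsection{Applications}\label{sec:introapps}
The last two applications below rely on a more flexible version of Theorem~\ref{thm:main}, which we state in Section~\ref{sec:variants}.

\subsubsection{The chromatic number of diagonal graphs}
The \textbf{diagonal graph} $\Gamma_D(G,m)$ has vertex set $G^m$. Two distinct vertices are adjacent if they differ in just one coordinate, or if they have the form $(x_1,\dots,x_m)$ and $(gx_1,\dots,gx_m)$. Bailey, Cameron, Praeger and Schneider \cite{BCPS} showed that, apart from a few small cases, its automorphism group is the corresponding diagonal group. For $m=2$ it is the Latin square graph of the multiplication table of $G$, and for $G=\Z_2$ it is a folded cube.

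Bailey and Cameron \cite{BC} singled out the chromatic number of $\Gamma_D(G,m)$ as an important open problem. It equals $n$ if $m$ is odd or if $G$ has a complete mapping. For the other cases, Goddyn, Halasz and Mahmoodian \cite{GHM} conjectured the value $n+2$ when $m=2$, and Bailey and Cameron extended this prediction to all even $m$.

\begin{conjecture}[Bailey and Cameron, \cite{BC}]\label{conj:BC}
If $G$ has a non-trivial cyclic Sylow $2$-subgroup and $m$ is even, then $\chi(\Gamma_D(G,m))=n+2$.
\end{conjecture}

Conjecture~\ref{conj:BC} holds for $G=\Z_2$ by a theorem of Payan \cite{Payan}, and Tang \cite{Tang} recently proved it for $m=2$. Tang's theorem implies that $n\leq\chi(\Gamma_D(G,m))\leq n+2$ for all even $m$, and we know of no better published bounds for $m\geq 4$ and $n>2$. We find the exact value.

\begin{theorem}\label{thm:chromatic}
Let $G$ be a group of order $n>8$, and let $m\geq 3$. Then
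\[
\chi(\Gamma_D(G,m))=\begin{cases} n+1 & \text{if $m$ is even and $n\equiv 2\pmod 4$,}\\ n & \text{otherwise.}\end{cases}
\]
\end{theorem}

Together with the case $m=2$, this determines the chromatic number of every diagonal graph over a group of order greater than $8$. In particular, Conjecture~\ref{conj:BC} fails for each of these groups to which it applies, in every even dimension $m\geq 4$.

\subsubsection{Difference schemes}
A \textbf{difference scheme} of \textbf{strength} $m$ and \textbf{index} $\lambda$ over $G$ is an array with entries in $G$ such that, within any $m$ columns, each orbit of $G$ on $G^m$ under left multiplication is represented by exactly $\lambda$ rows. Hedayat, Stufken and Su \cite{HSS} introduced these arrays, over abelian groups, in order to construct orthogonal arrays of strength $m$. The first non-trivial number of columns is $m+1$, and a scheme of index $1$ with $m+1$ columns is equivalent to an $m$-dimensional complete mapping. For $m=2$, a non-trivial cyclic Sylow $2$-subgroup excludes every odd index \cite{Drake}. For larger $m$ we obtain the following, with no exceptional groups.

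\begin{theorem}\label{thm:schemes}
Let $G$ be a group of order $n$, let $m\geq 3$ and let $\lambda\geq 2$. Then $G$ has a difference scheme of strength $m$ and index $\lambda$ with $m+1$ columns, unless $m$ is even, $\lambda$ is odd and $n\equiv 2\pmod 4$, in which case it has none.
\end{theorem}

\subsubsection{Automorphisms of Latin hypercubes}
A permutation $g$ of $X$ is an \textbf{automorphism} of a Latin hypercube $f$ on $X$ if $f(gx_1,\dots,gx_m)=gf(x_1,\dots,x_m)$ for all $x_1,\dots,x_m$. Latin squares with an automorphism consisting of a single cycle are called \textbf{diagonally cyclic}, and they exist only for odd orders (see \cite{Wanless04}). The next result shows that diagonally cyclic hypercubes of each dimension $m\geq 3$ also exist for all orders $12,16,20,\dots$. It applies to any group which is \textbf{semiregular}, meaning that only its identity has a fixed point.

\begin{theorem}\label{thm:semiregularintro}
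Let $G$ be a semiregular permutation group on a finite set $X$ with $|X|>8$, and let $m\geq 3$. Then $G$ consists of automorphisms of some $m$-dimensional Latin hypercube on $X$, unless $m$ and $|G|$ are even and $|X|\equiv 2\pmod 4$, in which case it does not.
\end{theorem}

\subsection{Organisation of the paper}
Section~\ref{sec:strategy} outlines the proof, and Section~\ref{sec:prelim} fixes notation and lists the results we quote. Section~\ref{sec:variants} contains our most general existence theorem and two obstructions, from which we deduce Theorems~\ref{thm:main} and~\ref{thm:semiregularintro}. These three statements are proved in Section~\ref{sec:proof}. Theorems~\ref{thm:chromatic} and~\ref{thm:schemes} are proved in Section~\ref{sec:applications}, and Section~\ref{sec:concluding} lists some open problems.

\section{Proof strategy for the main result}\label{sec:strategy}
It is enough to construct complete mappings of dimension four. We describe how this works for $G=\Z_{12}$, and then indicate what changes for other groups.

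\subsection{Gluing a square to a cube}
We look for a relation between five variables of the form
\begin{equation}\label{eq:glue}
Q(u,v)=R(x,y,z),
\end{equation}
where $Q\colon G^2\to\Omega$ and $R\colon G^3\to\Omega$ are Latin and commute with an action of $G$ on a set $\Omega$. Solving \eqref{eq:glue} for $u$ gives a $4$-dimensional complete mapping. Composing Latin maps in this way is standard. The important point is that $\Omega$ is invisible in the resulting hypercube, so the action on $\Omega$ is ours to choose.

The two obvious actions both fail. If $\Omega=G$, then $Q$ is a $2$-dimensional complete mapping. If the action is trivial, then each fibre of $R$ is the graph of one. We use an action between these extremes. For $G=\Z_{12}$, the set $\Omega$ has one orbit of size $4$ and four orbits of size $2$.

\subsubsection{Building the square}
The square $Q$ is determined by the values $Q(0,d)$. Grouping the elements $d$ by the orbit containing $Q(0,d)$ partitions $G$, and the usual summation argument shows that a part of size $k$ must sum to zero modulo $k$. A theorem of Hall shows that this condition is also sufficient. The elements of $\Z_{12}$ sum to $6$, which is non-zero modulo $4$ but zero modulo $2$. Thus an orbit of size $2$ can absorb the sum which is responsible for the Hall-Paige obstruction.

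\subsubsection{Building the cube}
Reducing modulo $4$ divides $G^3$ into $3\times 3\times 3$ blocks. As $3$ is odd, each block splits into three \emph{layers}, each of which meets every line of the block once, and this can be done compatibly with the action of $G$. On one layer we use the map $x-y+z \bmod 4$, which accounts for the orbit of size $4$. The other two layers behave like two superimposed copies of $\Z_4^3$. On these, a linear formula over $\F_4$ produces the four orbits of size $2$.

\subsection{Additional difficulties}
\textbf{Non-abelian groups.} A cyclic Sylow $2$-subgroup has a normal complement of odd order, and the layers can be constructed inside its cosets. The square is built in the cyclic quotient, so non-commutativity causes little trouble.

\textbf{Cyclic $2$-groups.} These have just one layer, so the formula over $\F_4$ is unavailable. We give an explicit cube for $\Z_{16}$ and lift it to all larger cyclic $2$-groups. This is the step which misses $\Z_4$ and $\Z_8$.

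\section{Preliminaries}\label{sec:prelim}
\subsection{Latin codes}
A group acts on itself by left multiplication, and on a product of $G$-sets coordinatewise. A map between $G$-sets is \textbf{equivariant} if it commutes with the action, and \textbf{invariant} if it is constant on orbits.

A \textbf{line} in $X_1\times\dots\times X_r$ is a set obtained by fixing all coordinates but one. A \textbf{Latin code} of \textbf{length} $r$ is a subset which meets every line exactly once. The graph of a Latin map is a Latin code, and a Latin code is the graph of a Latin map whichever coordinate is taken as the output. The map is equivariant if and only if the code is $G$-invariant. More generally, a \textbf{code of index} $\lambda$ is a multiset which has exactly $\lambda$ elements on every line.

Every finite semiregular $G$-set is isomorphic to $G\times\Z_\lambda$ for some $\lambda$, with $G$ acting on the first factor. For $\lambda=1$, the following observation appears in \cite{BC}.

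\begin{observation}\label{obs:fold}
Let $X=G\times\Z_\lambda$ and $r\geq 1$. There is an equivariant map $X^{r+2}\to X^r$ which sends each line bijectively onto a line.
\end{observation}
\begin{proof}
Replace the first three coordinates $(x,i),(y,j),(z,k)$ by the single coordinate $(xy^{-1}z,i+j+k)$.
\end{proof}

Taking preimages, an invariant code of length $r$ gives an invariant code of length $r+2$ with the same index. Since $\{(x,x)\colon x\in X\}$ is an invariant Latin code, invariant codes of every even length and every index exist.

\subsection{Group theoretic tools}
\begin{theorem}[Hall-Paige theorem, \cite{HP,Wilcox,Evans,Bray}]\label{thm:HP}
A finite group has a $2$-dimensional complete mapping if and only if its Sylow $2$-subgroups are trivial or non-cyclic.
\end{theorem}

Suppose that $G$ has a cyclic Sylow $2$-subgroup of order $M\geq 2$. By Burnside's transfer theorem, there is a surjective homomorphism $\pi\colon G\to\Z_M$ whose kernel $N$ has odd order $q=n/M$. Whenever $G$ is such a group, we keep the notation $M,\pi,N,q$, and we let $G$ act on any $\Z_M$-set through $\pi$. We also need two classical results on zero-sum sequences.

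\begin{theorem}[Erd\H{o}s, Ginzburg and Ziv, \cite{EGZ}]\label{thm:EGZ}
Any sequence of $2k-1$ integers contains $k$ terms whose sum is divisible by $k$.
\end{theorem}

\begin{theorem}[Hall, \cite{Hall}]\label{thm:Hall}
Let $b_1,\dots,b_k\in\Z_k$, not necessarily distinct, sum to zero. Then there is an ordering $a_1,\dots,a_k$ of $\Z_k$ such that $a_1-b_1,\dots,a_k-b_k$ are distinct.
\end{theorem}

\subsection{Latin codes of order four}
Let $C\subseteq X_1\times\dots\times X_r$ be a Latin code with $|X_i|=4$ for all $i$. We call $C$ \textbf{reducible} if the coordinates can be partitioned into sets $I$ and $J$, each of size at least $2$, so that $C=\{x\colon F(x_I)=F'(x_J)\}$ for some Latin maps $F,F'$ into a common set. We call $C$ \textbf{semilinear} if there are two-to-one maps $\alpha_i\colon X_i\to\Z_2$ such that $\sum_i\alpha_i(x_i)=0$ for all $x\in C$. The next result is needed only for the group $\Z_4$.

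\begin{theorem}[Krotov and Potapov, \cite{KP}]\label{thm:KP}
Every Latin code of length at least $3$ on sets of size $4$ is reducible or semilinear.
\end{theorem}

\section{The main theorem and its variants}\label{sec:variants}
The following definition allows us to treat all indices, and all semiregular actions, at once.

\begin{definition}
Let $\Omega$ be a $G$-set, and let $L$ be a set of size $\lambda$ on which $G$ acts trivially. An equivariant map $F\colon G^k\times L\to\Omega$ is \textbf{$\lambda$-layered} if fixing all but one of the first $k$ variables always leaves a bijection $G\times L\to\Omega$. We call $F$ a \textbf{$\lambda$-layered square} if $k=2$, and a \textbf{$\lambda$-layered cube} if $k=3$. The elements of $L$ are its \textbf{layers}.
\end{definition}

For example, $(x,y,z,i)\mapsto(xy^{-1}z,i)$ is a $\lambda$-layered cube with values in $G\times L$. We call it the \textbf{standard cube}. Our most general existence result is as follows.

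\begin{theorem}\label{thm:layered}
Let $G$ be a group of order $n$, and let $\lambda\geq 1$. Suppose that
\begin{itemize}
\item if $n\equiv 2\pmod 4$, then $\lambda$ is even;
\item if $G\cong\Z_4$ or $G\cong\Z_8$, then $\lambda\geq 2$.
\end{itemize}
Then $G$ has a $\lambda$-layered square and a $\lambda$-layered cube with values in the same $G$-set.
\end{theorem}

It is complemented by two obstructions.

\begin{proposition}\label{prop:parity}
Let $X$ be a set of size $2h$ with a fixed-point-free involution $\iota$, and let $r\geq 3$ be odd. If $X^r$ has an $\iota$-invariant code of index $\lambda$, then $\lambda h$ is even.
\end{proposition}

\begin{proposition}\label{prop:Z4}
Let $X_1,\dots,X_r$ be $\Z_4$-sets of size $4$, where $r\geq 3$. If $X_1\times\dots\times X_r$ has an invariant Latin code, then an even number of the $X_i$ are transitive.
\end{proposition}

These three statements are proved in Section~\ref{sec:proof}. They imply the next theorem, which contains both Theorem~\ref{thm:main} (take $X=G$) and Theorem~\ref{thm:semiregularintro}.

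\begin{theorem}\label{thm:semiregular}
Let $G$ act semiregularly on a finite set $X$, and let $m\geq 3$. Exclude the case where $G\cong\Z_8$ and $|X|=8$. Then there is an equivariant Latin map $X^m\to X$ if and only if neither of the following holds.
\begin{enumerate}
\item $m$ and $|G|$ are even, and $|X|\equiv 2\pmod 4$.
\item $m$ is even, $G\cong\Z_4$ and $|X|=4$.
\end{enumerate}
\end{theorem}
\begin{proof}
We are asking for an invariant Latin code of length $m+1$. In the first case, Proposition~\ref{prop:parity}, applied to an involution of $G$, shows that there is none. In the second case, Proposition~\ref{prop:Z4} does.

Suppose that neither case holds, and write $X=G\times\Z_\lambda$. By Observation~\ref{obs:fold} and the remarks after it, we may assume that $m=4$. Then $G$ and $\lambda$ satisfy the hypotheses of Theorem~\ref{thm:layered}, which gives a square $Q$ and a cube $R$, both with layer set $\Z_\lambda$. The maps
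\[
Q^*\big((u,i),(v,j)\big)=Q(u,v,i+j),\qquad R^*\big((x,i),(y,j),(z,k)\big)=R(x,y,z,i+j+k)
\]
are equivariant Latin maps from $X^2$ and $X^3$ to the same $G$-set. Hence the solutions of $Q^*(p_1,p_2)=R^*(p_3,p_4,p_5)$ form an invariant Latin code in $X^5$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
In Sections~\ref{sec:squares} and~\ref{sec:layers}, the group $G$ has a cyclic Sylow $2$-subgroup of order $M\geq 2$. An orbit of a $\Z_M$-set is \textbf{short} if it has fewer than $M$ elements.

\subsection{Constructing squares}\label{sec:squares}
The following lemma shows that one short orbit is enough to remove the Hall-Paige obstruction.

\begin{lemma}\label{lem:square}
Let $\Omega$ be a $\Z_M$-set of size $\lambda n$. If $\lambda$ is even or $\Omega$ has a short orbit, then $G$ has a $\lambda$-layered square with values in $\Omega$.
\end{lemma}
\begin{proof}
Let $\Omega_1,\dots,\Omega_r$ be the orbits, with sizes $M_1\geq\dots\geq M_r$. These sizes are powers of two dividing $M$. Fix a set $L$ of size $\lambda$, and give $(d,i)\in G\times L$ the weight $\pi(d)$. The total weight is $\lambda qM(M-1)/2$ modulo $M$. This is divisible by $M/2$, and by $M$ if $\lambda$ is even. So under either hypothesis it is divisible by $M_r$.

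\begin{claim}
There is a partition $G\times L=D_1\cup\dots\cup D_r$ in which each $D_j$ has size $M_j$ and weight divisible by $M_j$.
\end{claim}
\begin{proof}
We choose the parts in order. When we come to $D_j$ with $j<r$, there are $\lambda n-M_1-\dots-M_{j-1}$ unused elements. This number is a multiple of $M_j$ and exceeds $M_j$, so it is at least $2M_j$. Theorem~\ref{thm:EGZ} therefore provides $D_j$. Let $D_r$ consist of the last $M_r$ elements. The total weight and the weights of the other parts are divisible by $M_r$, hence so is the weight of $D_r$.
\end{proof}

Identify $\Omega_j$ with $\Z_{M_j}$ so that $g\in G$ acts by adding $\pi(g)$. By Theorem~\ref{thm:Hall}, there is a bijection $A\colon D_j\to\Omega_j$ such that $(d,i)\mapsto A(d,i)-\pi(d)=d^{-1}A(d,i)$ is also a bijection $D_j\to\Omega_j$. Combining these over all $j$, we obtain a bijection $A\colon G\times L\to\Omega$ for which $(d,i)\mapsto d^{-1}A(d,i)$ is a bijection too. Set
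\[
Q(u,v,i)=u\,A(u^{-1}v,i).
\]
This map is equivariant, and it is bijective in $(v,i)$ for fixed $u$. Writing $d=u^{-1}v$, we also have $Q(u,v,i)=v\,d^{-1}A(d,i)$, so it is bijective in $(u,i)$ for fixed $v$.
\end{proof}

\subsection{Constructing cubes over cyclic $2$-groups}
We need cubes whose sets of values have a short orbit. All of them come from two small examples.

\subsubsection{Two small cubes}
\begin{lemma}\label{lem:cube4}
The group $\Z_4$ has a $2$-layered cube with values in a set whose orbits all have size $2$.
\end{lemma}
\begin{proof}
Write $\F_4=\{0,1,\zeta,\zeta^2\}$, so that $1+\zeta+\zeta^2=0$. Fix a bijection $\eta\colon\Z_4\to\F_4$ with $\eta(x+2)=\eta(x)+1$ for all $x$. Let $\Omega=\{0,1\}\times\F_4$, where $1\in\Z_4$ acts by switching the first coordinate. For $x,y,z\in\Z_4$ and $i\in\{0,1\}$, let $s\in\{0,1\}$ be the parity of $x+i$, and set
\[
R(x,y,z,i)=\big(s,\ \eta(x-s)+\zeta\eta(y-s)+\zeta^2\eta(z-s)\big).
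\]
Adding $1$ to each of $x,y,z$ switches $s$. If $s$ goes from $0$ to $1$, the three arguments of $\eta$ are unchanged. If $s$ goes from $1$ to $0$, they each increase by $2$, which adds $1+\zeta+\zeta^2=0$ to the second coordinate. Thus $R$ is equivariant.

Now fix two of $x,y,z$, and prescribe a value $(s,c)$. Given $s$, the second coordinate of $R$ is a bijective function of the remaining variable, so $c$ determines that variable. Exactly one choice of $i$ then gives the right $s$.
\end{proof}

\begin{lemma}\label{lem:cube16}
The group $\Z_{16}$ has a $1$-layered cube with values in a set whose orbits all have size $2$.
\end{lemma}
\begin{proof}
Consider the following two permutations of $\Z_{16}$.
\[
\setlength{\arraycolsep}{3.6pt}
\begin{array}{c|cccccccccccccccc}
a&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
\sigma_0(a)&2&12&8&5&4&6&10&7&11&14&15&1&13&0&9&3\\
\sigma_0(a)-a&2&11&6&2&0&1&4&0&3&5&5&6&1&3&11&4\\ \hline
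\sigma_1(a)&8&13&14&12&2&15&0&4&5&1&9&10&3&11&7&6\\
\sigma_1(a)-a&8&12&12&9&14&10&10&13&13&8&15&15&7&14&9&7
\end{array}
\]
Each $b\in\Z_{16}$ occurs in exactly one of the two rows of differences, and it occurs there twice, once with $a$ even and once with $a$ odd. Hence, for any $x,y,z\in\Z_{16}$, there is a unique pair $(j,a)$ with
\[
\sigma_j(a)-a=z-y\qquad\text{and}\qquad a\equiv y-x\pmod 2.
\]
Moreover, $j$ depends only on $z-y$. Let $c\in\Z_8$ be the unique element with $y-x=a+2c$, and note that $z-x=\sigma_j(a)+2c$. Set
\[
R(x,y,z)=(x+j\bmod 2,\ c)\in\Z_2\times\Z_8,
\]
where $1\in\Z_{16}$ acts by switching the first coordinate. Since $j$, $a$ and $c$ depend only on the differences between $x,y,z$, the map $R$ is equivariant.

It remains to check that $R(x,y,z)$ and any two variables determine the third. If $x$ is known, then $R(x,y,z)$ determines $j$ and $c$. Either one of the equations $y-x=a+2c$ and $z-x=\sigma_j(a)+2c$ then determines $a$, and the other gives the missing variable. If instead $y$ and $z$ are known, then so is $j$. The first coordinate of $R(x,y,z)$ now gives the parity of $x$, and hence $a$. Finally, $x=y-a-2c$.
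\end{proof}

\subsubsection{Larger cyclic groups}
\begin{lemma}\label{lem:cycliccube}
Let $M\geq 4$ be a power of two, and let $\mu\geq 1$. If $M\leq 8$, suppose that $\mu\geq 2$. Then $\Z_M$ has a $\mu$-layered cube with values in a set which has a short orbit.
\end{lemma}
\begin{proof}
We can increase the number of layers of a cube by using the standard cube, with a disjoint set of values, on the new layers. So it suffices to treat $\mu=2$ when $M\leq 8$, and $\mu=1$ when $M\geq 16$. Set $M_0=4$ or $M_0=16$ accordingly, and write $M=rM_0$. Let $R_0$ be the cube for $\Z_{M_0}$ from Lemma~\ref{lem:cube4} or Lemma~\ref{lem:cube16}, with values in $\Omega_0$.

Let $\Omega=\{0,\dots,r-1\}\times\Omega_0$. We let $1\in\Z_M$ send $(\rho,\omega)$ to $(\rho+1,\omega)$ if $\rho<r-1$, and $(r-1,\omega)$ to $(0,1\cdot\omega)$. This defines an action in which every orbit has size $2r<M$. For $x,y,z\in\Z_M$, let $\rho\in\{0,\dots,r-1\}$ be the residue of $x-y+z$ modulo $r$. Noting that $w\mapsto\lfloor w/r\rfloor$ is a well-defined map $\Z_M\to\Z_{M_0}$, set
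\[
R(x,y,z,i)=\Big(\rho,\ R_0\Big(\Big\lfloor\frac{x-\rho}{r}\Big\rfloor,\Big\lfloor\frac{y-\rho}{r}\Big\rfloor,\Big\lfloor\frac{z-\rho}{r}\Big\rfloor,i\Big)\Big).
\]
Add $1$ to each of $x,y,z$. If $\rho<r-1$, then $\rho$ increases by $1$ and the three floors are unchanged. Otherwise $\rho$ becomes $0$ and each floor increases by $1$. Thus $R$ is equivariant.

Now fix two of $x,y,z$ and the value of $\rho$. This fixes two of the floors, and confines the remaining variable to a coset of $r\Z_M$. The third floor maps this coset bijectively onto $\Z_{M_0}$. As $R_0$ is $\mu$-layered, so is $R$.
\end{proof}

\subsection{Creating layers}\label{sec:layers}
We now turn the odd-order kernel $N$ into a set of layers. This amounts to splitting each block of the multiplication table of $G$ into transversals, an idea used by Wanless \cite{Wanless02} to lift plexes from a quotient, and more recently by Tang \cite{Tang}.

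Fix a representative $s_k\in\pi^{-1}(k)$ for each $k\in\Z_M$, and fix any function $\theta\colon\Z_M^2\to N$. The choice of $\theta$ will matter only in Section~\ref{sec:colouring}. Given $a,b\in G$, write $a=s_{\pi(a)}\alpha$ and $b=\beta s_{\pi(b)}$ with $\alpha,\beta\in N$, and define
\begin{equation}\label{eq:nu}
\nu(a,b)=\theta\big(\pi(a),\pi(b)\big)\,\beta\alpha^{-1}\in N.
\end{equation}
The \textbf{cell} of a triple $(x,y,z)\in G^3$ is the pair $(a,b)=(x^{-1}y,y^{-1}z)$, and we write $\nu(x,y,z)$ for $\nu(a,b)$. This is an invariant function on $G^3$.

\begin{lemma}\label{lem:nu}
If two of $x,y,z$ are fixed and the third ranges over a coset of $N$, then $\nu(x,y,z)$ takes each value in $N$ exactly once.
\end{lemma}
\begin{proof}
In each case $\pi(a)$ and $\pi(b)$ are constant, so we may ignore $\theta$. If $x$ varies, then $\beta$ is constant and $\alpha$ ranges over $N$. If $z$ varies, the roles are reversed. If $y$ varies, then $\alpha$ ranges over $N$, while $\gamma:=\alpha\beta=s_{\pi(a)}^{-1}x^{-1}zs_{\pi(b)}^{-1}$ is constant. Here $\beta\alpha^{-1}=(\alpha^{-1}\gamma)^2\gamma^{-1}$, and squaring permutes $N$ because $|N|$ is odd.
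\end{proof}

\subsection{Proof of Theorem~\ref{thm:layered}}
\begin{proof}
Let $L$ be a set of size $\lambda$. If $G$ has a $2$-dimensional complete mapping $f$, take the square $(u,v,i)\mapsto(f(u,v),i)$ and the standard cube. So by Theorem~\ref{thm:HP}, we may assume that $G$ has a cyclic Sylow $2$-subgroup of order $M\geq 2$.

Set $\mu=q\lambda$. We first choose a $\mu$-layered cube $\overline R$ for $\Z_M$, with layer set $N\times L$ and values in a $\Z_M$-set $\Omega$. If $M=2$, then $\lambda$ is even by hypothesis, and we take the standard cube. If $M\geq 4$, we take the cube from Lemma~\ref{lem:cycliccube}, so that $\Omega$ has a short orbit. That lemma applies because $\mu=1$ forces $\lambda=1$ and $G\cong\Z_M$, and then $M\geq 16$ by hypothesis.

In both cases $|\Omega|=\mu M=\lambda n$, and Lemma~\ref{lem:square} gives a $\lambda$-layered square for $G$ with values in $\Omega$. For the cube, set
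\[
R(x,y,z,i)=\overline R\big(\pi(x),\pi(y),\pi(z),(\nu(x,y,z),i)\big).
\]
This is equivariant because $\nu$ is invariant. Fix two of $x,y,z$ and call the third $w$. By Lemma~\ref{lem:nu}, the map $(w,i)\mapsto(\pi(w),\nu(x,y,z),i)$ is a bijection $G\times L\to\Z_M\times N\times L$. Since $\overline R$ is $\mu$-layered, it follows that $R$ is $\lambda$-layered.
\end{proof}

\subsection{The obstructions}
The first obstruction is a short parity count.

\begin{proof}[Proof of Proposition~\ref{prop:parity}]
Let $A\subset X$ contain one point from each orbit of $\iota$, so that $|A|=h$ and $\iota(A)=X\setminus A$. For $0\leq k\leq r$, let $c_k$ be the number of elements of the code in $(X\setminus A)^k\times A^{r-k}$, counted with multiplicity. The union of two consecutive boxes of this form consists of $h^{r-1}$ parallel lines. Thus $c_{k-1}+c_k=\lambda h^{r-1}$ for $1\leq k\leq r$. As $r$ is odd, the alternating sum of these equations gives $c_0+c_r=\lambda h^{r-1}$. Invariance gives $c_0=c_r$, so $\lambda h^{r-1}$ is even.
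\end{proof}

For the second, we use the structure of Latin codes of order four.

\begin{proof}[Proof of Proposition~\ref{prop:Z4}]
Let $C$ be the code, let $g$ generate $\Z_4$, and let $t$ be the number of transitive $X_i$. The element $g^2$ has no fixed points on a transitive $X_i$, and it acts trivially on the other $X_i$. So for any $c\in C$, the codewords $c$ and $g^2c$ differ in exactly $t$ coordinates.

We use induction on $r$. Suppose first that $r=3$. Then $t\neq 1$, as no line contains two codewords, and $t\neq 3$, as $\Z_4$ has no $2$-dimensional complete mapping. Now let $r\geq 4$. By Theorem~\ref{thm:KP}, there are two cases.

\textbf{The code is reducible.} Write $C=\{x\colon F(x_I)=F'(x_J)\}$, where $F$ and $F'$ take values in $Y$. Two tuples have the same image under $F$ exactly when they have the same set of completions to a codeword. Hence $\Z_4$ permutes the fibres of $F$, and this defines an action on $Y$ for which $F$ is equivariant. Since $C$ is invariant, $F'$ is equivariant as well. The graphs of $F$ and $F'$ are invariant Latin codes with lengths between $3$ and $r-1$, so by induction each has an even number of transitive coordinates. The two numbers add up to $t$ or $t+2$, according to whether $Y$ is intransitive or transitive. Thus $t$ is even.

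\textbf{The code is semilinear but not reducible.} Take maps $\alpha_i$ as in the definition, and set $\beta_i(x)=\alpha_i(gx)$. By invariance, $\sum_i\beta_i(x_i)=0$ for all $x\in C$.

We claim that each $\alpha_i+\beta_i$ is constant. Fixing all coordinates other than $i$ and $k$, the code defines a bijection $X_i\to X_k$ which carries $\alpha_i+\beta_i$ to $\alpha_k+\beta_k$ plus a constant. So if one of these functions is non-constant, then all of them are. In that case each $(\alpha_i,\beta_i)\colon X_i\to\Z_2^2$ is a bijection, and $C$ is the set of solutions of $\sum_i(\alpha_i(x_i),\beta_i(x_i))=0$. Separating the first two terms from the others shows that $C$ is reducible, a contradiction.

It follows that $\alpha_i(g^2x)=\alpha_i(x)$ for all $i$ and $x$. Fix $c\in C$, and consider the box $B=\{x\colon\alpha_i(x_i)=\alpha_i(c_i)\text{ for all }i\}$, which has side length $2$ and contains $g^2c$. By semilinearity, if a line meets $B$, then its codeword lies in $B$. So exactly one of any two neighbouring points of $B$ is a codeword, and therefore any two codewords in $B$ differ in an even number of coordinates. Applying this to $c$ and $g^2c$ shows that $t$ is even.
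\end{proof}

\section{Applications}\label{sec:applications}
\subsection{Colouring diagonal graphs}\label{sec:colouring}
Identify the vertex $(x_1,\dots,x_m)$ of $\Gamma_D(G,m)$ with the orbit of $(1,x_1,\dots,x_m)$ in $G^{m+1}$. Two distinct orbits are adjacent exactly when some line meets both. So proper colourings of $\Gamma_D(G,m)$ correspond to invariant functions on $G^{m+1}$ which are injective on every line. In particular, at least $n$ colours are needed.

\begin{observation}\label{obs:colour}
We have $\chi(\Gamma_D(G,m))=n$ if and only if $G$ has an $m$-dimensional complete mapping.
\end{observation}
\begin{proof}
In a proper colouring with $n$ colours, each colour class is an invariant Latin code in $G^{m+1}$. Conversely, given a complete mapping $f$, we can colour $(x_0,\dots,x_m)$ by $x_0^{-1}f(x_1,\dots,x_m)$.
\end{proof}

With Theorem~\ref{thm:main}, this leaves only the upper bound for $n\equiv 2\pmod 4$.

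\subsubsection{Preliminaries}
Let $n=2q$, where $q\geq 5$ is odd, so that $M=2$. In \eqref{eq:nu}, choose $\theta$ so that $\theta(1,1)$ is not the identity of $N$, but its other three values are. For $k\in N$, let $T_k$ be the graph on the cells $(a,b)$ with $\nu(a,b)=k$, in which two cells are adjacent if they have the same value of $a$, of $b$, or of $ab$. The vertex set of $T_k$ is a $2$-plex of the multiplication table. Colouring $2$-plexes separately, and letting them share spare colours, is also the approach taken in dimension two by Tang \cite{Tang} and in the earlier work cited there.

\begin{lemma}\label{lem:threecolour}
Each graph $T_k$ is $3$-colourable.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:nu}, each vertex lies in exactly one edge of each of the three kinds. By Brooks' theorem \cite{Brooks}, a graph of maximum degree $3$ with no $K_4$ is $3$-colourable, so suppose that $T_k$ contains a $K_4$. Its edges of the first two kinds form a cycle $(a,b),(a,b'),(a',b'),(a',b)$. By Lemma~\ref{lem:nu}, we may assume that $\pi(a)=\pi(b)=0$ and $\pi(a')=\pi(b')=1$. In the notation of \eqref{eq:nu}, we then have
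\[
\beta\alpha^{-1}=\beta'\alpha^{-1}=\beta\alpha'^{-1}=\theta(1,1)\,\beta'\alpha'^{-1}.
\]
The first two equalities give $\beta=\beta'$ and $\alpha=\alpha'$, and the third then contradicts the choice of $\theta$.
\end{proof}

We would like to pair up the elements of $G$ within the two cosets of $N$. This is impossible as $q$ is odd, but the next lemma gives $q$ pairings which each fail only once, and in different places.

\begin{lemma}\label{lem:pairing}
There is a function $H\colon N\times G\to\Z_q$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For each $d\in G$, the map $k\mapsto H(k,d)$ is a bijection.
\item For each $k\in N$, the map $d\mapsto H(k,d)$ is two-to-one. We call its fibres \textbf{$k$-pairs}.
\item For each $k\in N$, exactly one $k$-pair $E_k$ meets both cosets of $N$. The sets $E_k$ are pairwise disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
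Partition $\Z_q\setminus\{0\}$ into zero-sum sets $A_0$ and $A_1$ of equal size. If $q\equiv 1\pmod 4$, we can do this by sharing out the pairs $\{w,-w\}$ equally. Otherwise $q\geq 7$, and we place $1,2,-3$ in $A_0$ and $-1,-2,3$ in $A_1$ before sharing out the remaining pairs. For $e\in\{0,1\}$, Theorem~\ref{thm:Hall} gives a function $h_e\colon\Z_q\to\Z_q$ which takes the value $0$ once and each value in $A_e$ twice, and for which $p\mapsto h_e(p)-p$ is a bijection.

Identify $N$ with $\Z_q$, and $G$ with $\{0,1\}\times\Z_q$, merely as sets, in such a way that the first coordinate of $d\in G$ is $\pi(d)$. Define $H(k,(e,w))=k+h_e(w-k)$. With $p=w-k$, this equals $w+h_e(p)-p$, which proves (a). For fixed $k$, each value in $k+A_e$ is taken twice, both times with first coordinate $e$. The value $k$ is taken at the two points $(e,k+p_e)$, where $p_e$ is the zero of $h_e$. This proves (b) and (c).
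\end{proof}

\subsubsection{Deducing Theorem~\ref{thm:chromatic}}
\begin{proof}
By Observation~\ref{obs:colour} and Theorem~\ref{thm:semiregular}, the chromatic number exceeds $n$ exactly when $m$ is even and $n\equiv 2\pmod 4$. In that case $n=2q$ with $q\geq 5$, and we must find a colouring with $n+1$ colours. By Observation~\ref{obs:fold}, we may assume that $m=4$.

For each $k\in N$, fix a proper colouring $\tau_k\colon V(T_k)\to\Z_3$, and a function $t_k\colon G\to\Z_2$ which takes both values on every $k$-pair. Given a point $(u,v,x,y,z)\in G^5$, let $c$ be the cell of $(x,y,z)$, and set
\[
k=\nu(c),\qquad d=u^{-1}v,\qquad \delta=\pi(u)+\pi(x)+\pi(y)+\pi(z)\in\Z_2.
\]
All four of these quantities are invariant. Call the point \textbf{exceptional} if $d\in E_k$, and \textbf{ordinary} otherwise. We use the $n+1$ colours in $(\Z_q\times\{0,1\})\cup\{\infty\}$ as follows.
\begin{itemize}
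\item An ordinary point receives the colour $(H(k,d),\ \delta+t_k(d))$.
\item For an exceptional point, let $\gamma=\tau_k(c)+\pi(d)\in\Z_3$, where $\pi(d)$ is read as $0$ or $1$. The point receives the colour $(H(k,d),\gamma)$ if $\gamma\in\{0,1\}$, and the colour $\infty$ if $\gamma=2$.
\end{itemize}
We check that two distinct points on a line receive different colours.

Suppose first that they differ in $x$, $y$ or $z$, so they share $d$. If they have different values of $k$, then they have different values of $H(k,d)$ by Lemma~\ref{lem:pairing}(a). They are also not both exceptional, by Lemma~\ref{lem:pairing}(c), so their colours differ. If they share $k$, then they are both ordinary or both exceptional. By Lemma~\ref{lem:nu}, they have different values of $\delta$, which separates them in the ordinary case. In the exceptional case, their cells are adjacent in $T_k$, so they have different values of $\gamma$.

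Now suppose that they differ in $u$ or $v$. Then they share $c$ and $k$, and they have distinct values $d$ and $d'$. If $\{d,d'\}$ is not a $k$-pair, then $H(k,d)\neq H(k,d')$ and at most one of the points is exceptional, so their colours differ. If $\{d,d'\}=E_k$, then $\pi(d)\neq\pi(d')$, so they have different values of $\gamma$. Finally, if $\{d,d'\}$ is any other $k$-pair, then both points are ordinary and $\pi(d)=\pi(d')$. As the points share $u$ or $v$, they share $\pi(u)$, and hence $\delta$. Since $t_k(d)\neq t_k(d')$, their colours differ.
\end{proof}

\subsection{Difference schemes}
Consider an array over $G$ with $m+1$ columns, and replace each row by its $n$ left translates. The array is a difference scheme of strength $m$ and index $\lambda$ exactly when the resulting multiset is a code of index $\lambda$. Conversely, $G$ acts semiregularly on $G^{m+1}$, so every invariant code of index $\lambda$ arises in this way.

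\begin{proof}[Proof of Theorem~\ref{thm:schemes}]
Non-existence in the stated case is Proposition~\ref{prop:parity}. For existence, Observation~\ref{obs:fold} and the remarks after it allow us to assume that $m=4$. Theorem~\ref{thm:layered} then gives a $\lambda$-layered square $Q$ and a $\lambda$-layered cube $R$ with values in the same set. Give $(u,v,x,y,z)\in G^5$ the multiplicity
\[
\big|\{(i,j)\colon Q(u,v,i)=R(x,y,z,j)\}\big|.
\]
This is an invariant function. Along a line on which $u$ or $v$ varies, each layer $j$ of $R$ contributes exactly one solution. Along any other line, each layer $i$ of $Q$ does. So we have an invariant code of index $\lambda$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}
\subsubsection*{Small groups}
One group is missing from Theorem~\ref{thm:main}.

\begin{problem}
For which even $m\geq 4$, if any, does $\Z_8$ have an $m$-dimensional complete mapping?
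\end{problem}

By Lemma~\ref{lem:square}, a $1$-layered cube for $\Z_8$ with a short orbit would give complete mappings for all such $m$. Whether one exists is a finite question about Latin squares of order $8$.

For even $m\geq 4$, the results here and in \cite{BC,Payan} determine $\chi(\Gamma_D(G,m))$ for all groups except $\Z_4$, $\Z_6$, $S_3$ and $\Z_8$. For the first three, Theorem~\ref{thm:main} and Tang's upper bound \cite{Tang} show that the value is $n+1$ or $n+2$.

\subsubsection*{More columns}
Theorem~\ref{thm:schemes} concerns schemes with $m+1$ columns. Deleting columns shows that Proposition~\ref{prop:parity} also applies to wider schemes, but we do not know whether new obstructions appear there.

\begin{problem}
Fix $m\geq 3$ and $k\geq m+2$. Does every sufficiently large group of order divisible by $4$ have a difference scheme of strength $m$ and index $1$ with $k$ columns?
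\end{problem}

\subsubsection*{Other actions}
Our construction passes through $G$-sets with non-trivial stabilisers, although Theorem~\ref{thm:semiregular} covers only semiregular actions. It would be interesting to know which permutation groups in general consist of automorphisms of a Latin hypercube of some even dimension.

\end{document}
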